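\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Xr}{X_{\operatorname{reg}}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\qed}[1]{\nopagebreak\hfill{\tiny\fbox{\ref{#1}}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title{Quasifuchsian space is not polynomially convex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The polynomial hull of quasifuchsian space is shown to be the entire character variety. In particular quasifuchsian space is not a Runge domain, and every $SL_2\cx$-character of a closed surface group is an average of quasifuchsian characters.
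\end{abstract}

\section{Introduction}
The quasifuchsian space $QF$ of a surface is an open subset of an affine variety, the character variety $X$, and the polynomial functions on $X$ are generated by traces. Is $QF$ polynomially convex? Equivalently, can every holomorphic function on $QF$ be approximated by polynomials in traces? This paper shows that the answer is no for every surface of finite type whose Teichm\"uller space is not a point. In fact for each compact set $E \subset X$ there is a compact set $K \subset QF$ such that
$$\max_E |P| \leq \max_K |P|$$
for all polynomials $P$ (Theorem \ref{main}). A sequence of polynomials that converges locally uniformly on $QF$ must therefore converge on all of $X$. This rules out approximating complex lengths, or the Ahlfors-Bers coordinates. It also follows that every character in $X$, even a unitary one, is the mean of a compactly supported probability measure on $QF$.

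The earlier results on convexity of deformation spaces all point in the opposite direction. Here are the closest ones, together with the phenomenon that makes $QF$ different.
\begin{itemize}
\item Holomorphic convexity: Bers and Ehrenpreis (\cite{BE}) proved that Teichm\"uller space is a domain of holomorphy, and Kra and Maskit (\cite{KM}) extended this to the deformation spaces of finitely generated Kleinian groups. So $QF$ is a contractible Stein manifold.

\item The Bers slice: Shiga (\cite{Shiga}) proved that the Bers slice is polynomially convex in the vector space of quadratic differentials. Deroin and Dujardin (\cite{DD}) proved the same for its closure.

\item Wrapping: Anderson and Canary (\cite{AC}) discovered that an algebraic limit can wrap around a rank two cusp of the geometric limit, and McMullen (\cite{McMullen}) used this to show that $QF$ self-bumps. For the punctured torus Bromberg (\cite{Bromberg}) described all of the wrapped groups near a cusp, in coordinates where the Dehn twist is a translation.
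\end{itemize}

As far as we know polynomial convexity had not been decided for $QF$, or for its closure, on any surface. The situation is now as follows.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
polynomially convex? & open set & closure \\ \hline
Bers slice & Yes (\cite{Shiga}) & Yes (\cite{DD}) \\ \hline
quasifuchsian space & No (Theorem \ref{main}) & No (Theorem \ref{main}) \\ \hline
\end{tabular}
\end{center}

\noindent Contractible Stein domains that are not Runge were first constructed by Wermer (\cite{Wermer}). In our case no single holomorphic curve accounts for the hull, since a compact curve with boundary in $QF$ lies in $QF$ (Proposition \ref{nocurves}). We also show that approximation becomes possible once the denominators $\tr^2\gamma - 4$ are allowed (Proposition \ref{rational}).

The proof has three steps. We first use wrapping to find holomorphic disks in $X$ that pass through indiscrete characters, although the boundary of each disk lies in $QF$ except for one point. At that point a simple closed curve $b$ is parabolic. These disks sweep out an open set of entire orbits of the complex twist flow along $b$. In the second step we deduce that the hull of the disk boundaries exhausts $X$. This settles the problem for the closure of $QF$.

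The last step is to get rid of the cusps. A point that lies in the interior of the hull of a compact set can be deleted from the set without changing the hull. So we want a compact family of disks whose hull contains a neighborhood of the family's own cusps. If we twist our disks up to $N$ times along $b$ then their interiors move exponentially far in $X$, because $b$ is loxodromic there. The cusps move only polynomially far. For large $N$ the hull overtakes them. A similar feedback, with the missing part of the boundary of one curve supplied by the interior of another, occurs in an example of Stolzenberg (\cite{Stolzenberg}) that Wold (\cite{Wold}) used to build a non-Runge Fatou-Bieberbach domain.

\section{Preliminaries}
\subsection{Characters and quasifuchsian groups}
Let $S$ be a compact, connected, oriented surface of negative Euler characteristic, possibly with boundary, that is not a pair of pants. Let $n \geq 1$ be the number of curves in a pants decomposition. A representation of $\pi_1(S)$ in $PSL_2\cx$ is {\em quasifuchsian} if it is quasiconformally conjugate to the holonomy of a complete, finite area hyperbolic structure on the interior of $S$.

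These representations lift to $SL_2\cx$. The characters of the lifts form finitely many disjoint copies of quasifuchsian space. We fix one copy and call it $QF$. It is a contractible complex manifold of dimension $2n$, it contains the Teichm\"uller space of $S$ as a maximal totally real submanifold, and it is open in the variety of characters that have the same traces $\pm 2$ on $\del S$. Let $X$ be the irreducible component of this variety that contains $QF$. If $S$ is closed then $X$ consists of all characters (\cite{RBC}). We use the same letter for a representation and its character. The smooth locus $\Xr$ is a connected manifold.

The closure of $QF$ consists of discrete, faithful characters (\cite{Jorgensen}) and these are smooth points (\cite[Theorem 8.44]{Kapovich}). Thus
\begin{equation}\label{smooth}
\overline{QF} \subset \Xr.
\end{equation}

We say that a representation is {\em type-preserving} if the non-trivial peripheral elements are sent to parabolics and all other non-trivial elements are sent to loxodromics. We will recognize quasifuchsian groups with the following result.

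\begin{theorem}[Bers \cite{Bers}, Sullivan \cite{Sullivan}]
\label{families}
In a holomorphic family of type-preserving representations of $\pi_1(S)$, parameterized by a connected complex manifold, any two members are quasiconformally conjugate.
\end{theorem}

\subsection{Hulls}
By a {\em polynomial} we mean a regular function on $X$, that is, a polynomial in the functions $\tr\gamma$ for $\gamma \in \pi_1(S)$. The {\em hull} of a compact set $K \subset X$ is the compact set
$$\widehat{K} = \{\rho \in X : |P(\rho)| \leq \max_K |P| \mbox{ for all polynomials } P\}.$$
A subset of $X$ is {\em polynomially convex} if it contains the hull of each of its compact subsets. A {\em disk} is a map that is holomorphic on a neighborhood of the closed unit disk. By the maximum principle a disk whose boundary is in $\widehat{K}$ is contained in $\widehat{K}$.

We allow plurisuperharmonic functions to take the value $+\infty$. The next two facts follow from the mean value inequality, applied along a chain of coordinate balls.

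\begin{lemma}
\label{harnack}
Let $G$ be a connected complex manifold and $W \subset G$ a non-empty open set.
\begin{enumerate}
\item A plurisuperharmonic function on $G$ that is $+\infty$ on $W$ is $+\infty$ everywhere.
\item For each compact $G' \subset G$ there is a $\delta > 0$ such that every non-negative plurisuperharmonic function on $G$ that is $\geq 1$ on $W$ is $\geq 2\delta$ on $G'$.
\end{enumerate}
\end{lemma}

\subsection{Twist flows}
Let $b$ be an oriented, essential, non-peripheral simple closed curve and set $\Delta_b = \tr^2 b - 4$. The group $\pi_1(S)$ is an amalgam or an HNN extension over $\langle b \rangle$. Given $\rho$, let $B = \rho(b)$. Since $(B - B^{-1})^2 = \Delta_b I$ we have
$$\exp(s(B - B^{-1})) = \cosh(s\sqrt{\Delta_b})\, I + \frac{\sinh(s\sqrt{\Delta_b})}{\sqrt{\Delta_b}}\,(B - B^{-1})$$
for $s \in \cx$. This matrix commutes with $B$. Conjugating one factor of the amalgam by it, or multiplying the stable letter by it, gives a new representation $\phi^b_s(\rho)$. This is Goldman's twist flow (\cite{Goldman}). We drop $b$ from the notation when it is understood.

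The two coefficients above are entire functions of $s$ and $\Delta$, and every trace of $\phi_s(\rho)$ is a polynomial in these coefficients and the traces of $\rho$. So $\phi$ is a holomorphic action of $\cx$ on $X$, generated by a polynomial vector field $V_b$. It preserves $\Xr$ and $\Delta$. If $\Delta(\rho) \neq 0$ then the orbit of $\rho$ has period $2\pi i/\sqrt{\Delta(\rho)}$, and for $r \geq 0$ the set
$$\cA_r(\rho) = \left\{\phi_s(\rho) : \left|\Re\left(s\sqrt{\Delta(\rho)}\right)\right| \leq r\right\}$$
is compact. It does not depend on the choice of square root.

On Teichm\"uller space $V_b$ is a non-zero multiple of the Fenchel-Nielsen twist field. Wolpert (\cite{Wolpert}) showed that these fields span the tangent space of Teichm\"uller space. We can therefore fix a finite set $\cB$ of curves such that the fields $V_b$, $b \in \cB$, span the complex tangent space of $X$ at some Fuchsian point. Let $X^\circ \subset \Xr$ be the set of all points where they span. It is non-empty and Zariski open, and hence connected.

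\section{The model family}
Our aim in this section is to construct the disks. We use a version of the complex Fenchel-Nielsen coordinates (\cite{Kourouniotis}, \cite{Tan}) that remains holomorphic when the pants curves become parabolic, where it reduces to Kra's plumbing construction (\cite{Kra}). Fix a pants decomposition $b_1, \dots, b_n$ of $S$.

\subsection{From parameters to representations}
For $\mu, t \in \cx$ let
$$Z_\mu = \left(\begin{array}{cc} 0 & 1 \\ \mu^2/4 & 0 \end{array}\right) \quad \mbox{and} \quad H^t_\mu = \exp(tZ_\mu).$$
We write $H_\mu$ for $H_\mu^1$. As a M\"obius transformation $H_0^t(v) = v + t$. For $\mu \neq 0$ we will always write
$$\omega = 2\pi i/\mu.$$
The eigenvalues of $H^t_\mu$ are $e^{\pm\mu t/2}$, so this matrix has period $2\omega$ in $t$. The function
$$q_\mu(w) = H_\mu^w(0) = \frac{2}{\mu}\tanh\frac{\mu w}{2}$$
is injective on $\cx/\omega\integers$ and satisfies $H_\mu^t(q_\mu(w)) = q_\mu(w+t)$. We also need the involutions $J(v) = -v$ and $I_k(v) = -k/v$. Note that $J$ commutes with $I_k$ and conjugates $H^t_\mu$ to $H^{-t}_\mu$.

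\begin{lemma}
\label{hexagon}
There are holomorphic functions $k_1, k_2, k_3$ of $(\mu_1, \mu_2, \mu_3)$, defined near the origin, such that in $PSL_2\cx$
$$H_{\mu_1} I_{k_3} H_{\mu_2} I_{k_1} H_{\mu_3} I_{k_2} = I_{k_2} H_{\mu_3} I_{k_1} H_{\mu_2} I_{k_3} H_{\mu_1} = 1.$$
They are equal to $1$ at the origin and are positive when the $\mu_j$ are real.
\end{lemma}

{\bf Proof.} The map $H_0 I_1(v) = 1 - 1/v$ has order three and permutes $0$, $1$ and $\infty$. So the first product is trivial when all $\mu_j = 0$ and all $k_j = 1$. Its three partial derivatives in the $k_j$ are the images of the vector field $\pm v\,\del_v$ under the powers of $H_0I_1$. Up to sign these are $v\,\del_v$, $(v-1)\del_v$ and $v(v-1)\del_v$, which are linearly independent. The implicit function theorem gives the $k_j$, and by uniqueness they are real for real $\mu_j$. The second product is obtained from the first by inverting and then conjugating by $J$. \qed{hexagon}

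Divide $S$ into pairs of pants and disjoint annular neighborhoods of the $b_j$. We call a boundary circle of one of the pairs of pants a {\em cuff} and give it the boundary orientation. Three {\em seams} cut each pair of pants into two hexagons, and their endpoints cut each cuff into two edges. In each annulus choose one {\em crossing edge} joining a vertex on one cuff to a vertex on the other. This gives a cell decomposition of $S$.

Let $A \geq 3$ be a large constant, to be fixed below, and let
$$\cP = \{(\mu_j, t_j)_{j=1}^n \in \cx^{2n} : |\mu_j| < \pi/A \mbox{ for all } j\}.$$
Given a point of $\cP$ we assign the number $\mu_j$ to both cuffs of the $j$th annulus and the number $0$ to the cuffs in $\del S$. We then label the edges. A positively oriented edge in a cuff with number $\mu$ has label $H_\mu$. The three seams in a pair of pants have the labels $I_k$ given by Lemma \ref{hexagon}. The $j$th crossing edge has label $H^{t_j}_{\mu_j}J$. The labels of seams and crossing edges are involutions, so these edges need not be oriented.

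The product of the labels around each hexagon is trivial by Lemma \ref{hexagon}. The product around the $2$-cell in the $j$th annulus is trivial because $H^{t_j}_{\mu_j}J$ conjugates $H^2_{\mu_j}$ to its inverse. Multiplying the labels along edge paths therefore defines a holomorphic family of representations of $\pi_1(S)$ in $PSL_2\cx$, parameterized by $\cP$.

\subsection{A region of quasifuchsian groups}
Define $\cU \subset \cP$ by the conditions
$$\mu_j \neq 0 \quad \mbox{and} \quad A < \Im t_j < \Im\omega_j - A \qquad (j = 1, \dots, n).$$
These conditions imply $|\mu_j| < \pi/A$, so $\cU$ is convex in the coordinates $(\omega_j, t_j)$. What matters for us is that the real parts of $\omega_j$ and $t_j$ are unrestricted.

\begin{prop}
\label{region}
If $A$ is sufficiently large then every point of $\cU$ gives a quasifuchsian representation.
\end{prop}

{\bf Proof.} The main task is to show that the representations are type-preserving. Let $\gamma$ be non-trivial and represent its free homotopy class by a closed edge path with the least possible number $m$ of seams. If $m = 0$ then $\gamma$ is a power of a cuff. It is then parabolic if the cuff is in $\del S$, and otherwise it is loxodromic because $\Re\mu_j > 0$.

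Suppose that $m \geq 1$ and write the path cyclically as $x_1p_1 \cdots x_mp_m$, where the $x_i$ are seams and the $p_i$ contain no seams. If $p_i$ begins and ends on the same cuff we may assume that it runs along $a_i \in \integers$ edges of that cuff, counted with sign. Its label is then $H_\mu^{a_i}$. Otherwise $p_i$ crosses an annulus and its label is $H_{\mu_j}^{t_j + l}J$ for some $j$ and some integer $l$. In this case we set $a_i = \infty$.

We claim that no $a_i$ is $0$ or $\pm 1$, and that we never have $a_i = a_{i+1} = \pm 2$. A seam joins distinct cuffs, so $m \geq 2$ if some $a_i$ is finite. Within a pair of pants a path is determined by its initial vertex and a word in two letters, $x$ for a seam and $e$ for a positive cuff edge. The words $xx$ and $(xe)^3$ always describe null-homotopic loops. If $a_i = 0$ we can cancel two seams. If $a_i = \pm 1$ the relation $xe^{\pm 1}x = e^{\mp 1}xe^{\mp 1}$ removes one seam. Finally the relation
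$$xe^{\pm 2}x = e^{\mp 1}xe^{\mp 2}xe^{\mp 1}$$
does not change $m$, and if $a_i = a_{i+1} = \pm 2$ it changes $a_{i+1}$ to $\pm 1$, or to $0$ when $m = 2$. In each case we contradict the minimality of $m$, and the claim follows.

Let $D = \{|v| \leq 3/4\}$ and define
$$D_2 = D \cap \{\Re v \leq 1/2\}, \qquad D_{-2} = D \cap \{\Re v \geq -1/2\}.$$
For $3 \leq |a| \leq \infty$ let $D_a = \{|v| \leq 1/2\}$. Let $f_i$ be the label of $x_ip_i$. We will show that
\begin{equation}\label{nest}
f_i(D_{a_{i+1}}) \subset \operatorname{int} D_{a_i}.
\end{equation}

If $a_i = 2$ then $D_{a_{i+1}} \subset D_{-2}$ by the claim. The map $v \mapsto -1/(v+2)$ sends $D_{-2}$ into $\{|v| \leq 2/3,\ \Re v \leq 0\}$, which is a compact subset of the interior of $D_2$. When $A$ is large $f_i = I_kH_\mu^2$ is close to this map and \eqref{nest} holds. The case $a_i = -2$ is symmetric.

Now let $3 \leq |a_i| \leq \infty$. Since $J(D) = D$ we have $f_i(D) = I_kH_\mu^u(D)$, where either $u = a_i$ or $u = t_j + l$. We can assume $|k| < 1.1$, so it is enough to show that $|H^u_\mu(v)| \geq 2.2$ on $D$. This is clear if $\mu = 0$. If $\mu \neq 0$ then the inequalities that define $\cU$ show that $u$ has distance at least $3$ from $\omega\integers$. When $A$ is large, every $v$ with $|v| \leq 3$ can be written as $q_\mu(w)$ with $|w - v| < 0.01$. So if $v \in D$ and $|H_\mu^u(v)| < 2.2$ then $v = q_\mu(w)$ and $q_\mu(w + u) = q_\mu(w')$ with $|w| < 0.76$ and $|w'| < 2.21$. This gives $u \equiv w' - w$ modulo $\omega$, which is impossible. We have proved \eqref{nest}, and the choice of $A$ did not depend on $\gamma$.

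It follows that $f_1 \cdots f_m$ maps the compact convex set $D_{a_1}$ into its interior. By the Schwarz lemma it has an attracting fixed point, so the image of $\gamma$ is loxodromic.

To finish we find Fuchsian points in $\cU$. Take each $\mu_j$ real and $t_j \in \reals + \omega_j/2$. Since $H_\mu^{\omega/2}J(v) = -4/(\mu^2v)$ all the labels are then in $PSL_2\reals$. A non-elementary subgroup of $PSL_2\reals$ without elliptics is discrete (\cite[Theorem 8.3.1]{Beardon}), so this type-preserving representation is Fuchsian. As $\cU$ is connected, Theorem \ref{families} completes the proof. \qed{region}

We now fix $A$. Since $\cP$ is simply connected the family lifts to $SL_2\cx$, and we can choose the lift so that the characters of $\cU$ lie in $QF$. By analytic continuation we get a holomorphic map
$$\Phi : \cP \longrightarrow X \quad \mbox{with} \quad \Phi(\cU) \subset QF.$$

\begin{lemma}
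\label{rank}
The map $\Phi$ is a local biholomorphism on a dense open subset of $\cU$.
\end{lemma}

{\bf Proof.} At the Fuchsian parameters just described $b_j$ has length $2\mu_j$, and changing $\Re t_j$ performs an arbitrary Fenchel-Nielsen twist along $b_j$. These parameters therefore cover an open subset of Teichm\"uller space. By Sard's theorem there is a point where the image of $d\Phi$ contains the tangent space of Teichm\"uller space. At this point $d\Phi$ is invertible, and so it is invertible outside a proper analytic subset. \qed{rank}

\subsection{Wrapped disks}
We now single out the curve $b = b_1$. We write a point of $\cP$ as $(\mu, t, \eta)$, where $(\mu, t) = (\mu_1, t_1)$ and $\eta$ stands for the remaining parameters. Let $Q$ be a closed ball of values of $\eta$ that satisfy the inequalities defining $\cU$. If $n = 1$ then $Q$ is a point.

Up to a constant sign each matrix in our family is a product of holomorphic lifts of the labels, and $t$ appears only through $H^t_\mu$. Hence
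\begin{equation}\label{period}
\Phi(\mu, t + 2\omega, \eta) = \Phi(\mu, t, \eta) \qquad (\mu \neq 0).
\end{equation}
The holonomy of $b$ is $\pm H_\mu^{\pm 2}$ and $H_\mu^2 - H_\mu^{-2} = (4\sinh\mu/\mu)Z_\mu$. Adding $u$ to $t$ multiplies the label of the only edge that crosses $b$ by $\exp(uZ_\mu)$. Therefore, for a fixed choice of sign,
\begin{equation}\label{flow}
\Delta(\Phi(\mu,t,\eta)) = 4\sinh^2\mu, \qquad \phi_s(\Phi(\mu, t, \eta)) = \Phi\left(\mu,\ t \pm 4s\frac{\sinh\mu}{\mu},\ \eta\right).
\end{equation}

For $h \geq 3A$ the set
$$O_h = \{\mu \neq 0 : \Im\omega \geq h\} \cup \{0\}$$
is a closed round disk of diameter $2\pi/h$ with $0$ on its boundary. For a positive integer $N$ define the compact set
$$K_N(b) = \left\{\Phi(\mu, t, \eta) : 3A \leq h \leq 30A,\ \mu \in \del O_h,\ \Im t = 5h/2,\ |\Re t| \leq N,\ \eta \in Q\right\}.$$
We also let
$$C(b) = \{\Phi(0, 5ih/2, \eta) : 3A \leq h \leq 30A,\ \eta \in Q\}.$$

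\begin{lemma}
\label{boundary}
The set $K_N(b)$ is contained in $\overline{QF}$. Each of its points is either in $QF$ or of the form $\phi_s(\rho)$ with $\rho \in C(b)$ and $|s| \leq N$.
\end{lemma}

{\bf Proof.} If $\mu \in \del O_h$ is not zero then $\Im\omega = h$ and $\Im(t - 2\omega) = h/2$. Thus $(\mu, t - 2\omega, \eta) \in \cU$, and $\Phi(\mu, t, \eta) \in QF$ by \eqref{period}. The points with $\mu = 0$ are limits of these, and they have the stated form by \eqref{flow}. \qed{boundary}

{\bf Remark.} As $\mu \rightarrow 0$ along $\del O_h$ these are quasifuchsian groups that wrap twice in the sense of \cite{AC}. The condition that $t - 2\omega$ be high in the upper half plane while $t - 3\omega$ is low in the lower half plane is a coarse form of Bromberg's description of the wrapped punctured torus groups (\cite{Bromberg}).

\medskip

The interiors of the disks cover long pieces of the orbits of the twist flow.

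\begin{prop}
\label{tube}
There is a $c > 0$ and a non-empty, relatively compact open set $W(b) \subset QF$ such that for all large $N$ and all $\rho \in W(b)$ the set $\cA_{cN}(\rho)$ lies in the interior of the hull of $K_N(b)$.
\end{prop}

{\bf Proof.} By Lemma \ref{rank} there is a small ball, relatively compact in $\cU$, on which $\Phi$ is an embedding, $30A < \Im\omega < 33A$ and $\eta \in Q$. Let $W(b)$ be its image, and let $(\mu, t, \eta)$ be a point of the ball. By \eqref{flow} each point of $\cA_r(\Phi(\mu,t,\eta))$ has the form $\Phi(\mu, t + u, \eta)$ with $|\Re(\mu u)| \leq 2r$.

Since $2\Im\omega < 66A$ we can add an integer multiple of $2\omega$ to $t + u$ and obtain a number $t'$ with
$$15A/2 \leq \Im t' \leq 75A.$$
This does not change the character. As $\mu\omega$ is imaginary we have $\Re(\mu t') = \Re(\mu t) + \Re(\mu u)$. Now $t$ and $\Im t'$ are bounded, and $\mu$ stays in a compact subset of the right half plane. Hence $|\Re t'| \leq c'(r+1)$ for a constant $c'$ that depends only on the ball.

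Let $h = 2\Im t'/5$. Then $3A \leq h \leq 30A$ and $\mu \in O_h$. If $c'(r+1) \leq N$ then the disk $\Phi(O_h, t', \eta)$ has its boundary in $K_N(b)$, so $\Phi(\mu, t', \eta)$ is in the hull. With $c = 1/(4c')$ we conclude that for large $N$ the hull contains
$$\left\{\phi_s(\rho) : \rho \in W(b),\ \left|\Re\left(s\sqrt{\Delta(\rho)}\right)\right| < 2cN\right\}.$$
This set is open because each $\phi_s$ is a homeomorphism. \qed{tube}

\section{The hull}
Extend each $b \in \cB$ to a pants decomposition and carry out the construction of the previous section. Choose a compact set $L \subset QF$ whose interior is connected and contains all of the $W(b)$. Set
$$K_N = L \cup \bigcup_{b \in \cB} K_N(b)$$
and let $\Omega_N$ be the set of smooth points in the interior of $\widehat{K}_N$. These sets increase with $N$.

The first two lemmas concern the flow along one curve $b \in \cB$. They are instances of a classical argument of Hartogs, which was applied to holomorphic flows by Forstneri\v{c} (\cite{Forstneric}).

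\begin{lemma}
\label{fill}
Let $y$ be a disk in a coordinate chart of $\Xr$ and let $s$ be a disk in $\cx$. If $\phi_{s(z)}(y(z)) \in \Omega_N$ for $|z| = 1$ then $\phi_{s(0)}(y(0)) \in \Omega_N$.
\end{lemma}

{\bf Proof.} For all small vectors $\xi$ in the chart, the disk $z \mapsto \phi_{s(z)}(y(z) + \xi)$ still has its boundary in $\Omega_N$. Its center is therefore in $\widehat{K}_N$. These centers fill a neighborhood of $\phi_{s(0)}(y(0))$. \qed{fill}

We measure how far an orbit stays in $\Omega_N$ in two ways. For $\rho \in \Omega_N$ let
$$r_N(\rho) = \sup\{r : \phi_s(\rho) \in \Omega_N \mbox{ for } |s| \leq r\}.$$
On the open set where $\Delta(\rho) \neq 0$ and $\cA_0(\rho) \subset \Omega_N$ let
$$R_N(\rho) = \sup\{r : \cA_r(\rho) \subset \Omega_N\}.$$

\begin{lemma}
\label{super}
The functions $\log r_N$ and $R_N$ are plurisuperharmonic where they are defined.
\end{lemma}

{\bf Proof.} By compactness $r_N$ and $R_N$ are positive and lower semi-continuous. Let $y$ be a small linear disk in a chart, contained in the domain of the function. On the unit circle we can approximate a lower semi-continuous function from below by real parts of polynomials $g(z)$, and these real parts can be taken positive if the function is positive. So the mean value inequality follows from the next two observations.

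Suppose $\Re g < \log r_N \circ y$ on the circle. Lemma \ref{fill} applies with $s = \kappa e^g$ for every $|\kappa| \leq 1$, and gives $\Re g(0) \leq \log r_N(y(0))$.

Suppose $0 < \Re g < R_N \circ y$ on the circle. Choose a branch of $\sqrt{\Delta \circ y}$. Lemma \ref{fill} applies with $s = (\kappa g + i\theta)/\sqrt{\Delta \circ y}$ for every $\kappa \in [-1,1]$ and $\theta \in \reals$, and gives $\Re g(0) \leq R_N(y(0))$. \qed{super}

By Lemma \ref{boundary} the next statement already shows that the hull of $\overline{QF}$ is all of $X$.

\begin{prop}
\label{exhaust}
Every compact subset of $X$ is contained in $\widehat{K}_N$ for large $N$. Consequently every compact subset of $\Xr$ is contained in $\Omega_N$ for large $N$.
\end{prop}

{\bf Proof.} Let $\Omega$ be the component of $\bigcup_N \Omega_N$ that contains the interior of $L$. For each $b \in \cB$ the increasing limit of the functions $\log r_N$ is plurisuperharmonic on $\Omega$. It is $+\infty$ on $W(b)$ by Proposition \ref{tube}, and hence on all of $\Omega$ by Lemma \ref{harnack}. So $\Omega$ is invariant under all of the flows $\phi^b$, $b \in \cB$.

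If $\rho \in X^\circ$ then compositions of these flows carry $\rho$ to every point in some neighborhood of $\rho$. If $\rho$ is also in the closure of $\Omega$ then one of these points is in $\Omega$, and by invariance so is $\rho$. Thus $\Omega \cap X^\circ$ is non-empty, open and closed in $X^\circ$. Therefore $X^\circ \subset \Omega$, and the proposition holds for compact subsets of $X^\circ$.

It remains to see that any compact $E \subset X$ lies in the hull of a compact subset of $X^\circ$. By Noether normalization there is a finite map $\pi : X \longrightarrow \cx^{2n}$. The image of $X - X^\circ$ lies in the zero set of a non-zero polynomial. After a linear change of the coordinates $(z', z) \in \cx^{2n-1} \times \cx$ we can assume that this polynomial is monic in $z$. Choose $T'$ and then $T$ so large that $\pi(E) \subset \{|z'| \leq T',\ |z| \leq T\}$ and the polynomial has no zeros on $\{|z'| \leq T',\ |z| = T\}$. The pre-image of the latter set is a compact subset of $X^\circ$. Its hull contains $E$, by the maximum principle on the curves $\pi^{-1}(\{z'\} \times \cx)$, which have no isolated points.

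For the second statement apply the first to a compact neighborhood. \qed{exhaust}

Proposition \ref{exhaust} gives no rate, while the cusps in $K_N$ leave every compact set as $N$ grows. The next result shows that the hull grows faster than the cusps move.

\begin{prop}
\label{overtake}
Let $b \in \cB$. If $N$ is large then $\phi_s(\rho) \in \Omega_N$ for all $\rho \in C(b)$ and all $|s| \leq N$.
\end{prop}

{\bf Proof.} By Lemma \ref{boundary} and \eqref{smooth} the compact set $C(b)$ lies in $\Xr$. Choose a connected, relatively compact open set $G \subset \Xr$ that contains $W(b)$ and $C(b)$, and a compact neighborhood $G' \subset G$ of $C(b)$. Let $\delta$ be the constant that Lemma \ref{harnack} gives for $G$, $W(b)$ and $G'$. Let $c$ be the constant of Proposition \ref{tube} and let $M = \sup_G |\Delta|$.

We first show that for each $\epsilon > 0$, once $N$ is large enough, $R_N$ is defined and
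\begin{equation}\label{linear}
R_N \geq \delta c N \quad \mbox{on } G' \cap \{|\Delta| \geq \epsilon^2\}.
\end{equation}
The point is that $\delta c$ does not depend on $\epsilon$.

Let $\psi = \alpha\log(M/|\Delta|)$, where $\alpha > 0$ is so small that $\psi \leq \min\{\delta, 1\}$ when $|\Delta| \geq \epsilon^2$. Then $\psi \geq 0$ on $G$, and $\psi$ is pluriharmonic where $\Delta \neq 0$. The union of the circles $\cA_0(\rho)$ over all $\rho \in \overline{G}$ with $\psi(\rho) \leq 2$ is a compact subset of $\Xr$. By Proposition \ref{exhaust} it lies in $\Omega_N$ for large $N$, and then $R_N$ is defined on $G \cap \{\psi < 2\}$. Define a function on $G$ by
$$F = \left\{\begin{array}{cl} \min\{1,\ \psi + R_N/(cN)\} & \mbox{if } \psi < 2 \\ 1 & \mbox{if } \psi > 1. \end{array}\right.$$
The second case includes the points where $\Delta = 0$. The two formulas agree on the overlap, so $F$ is non-negative and plurisuperharmonic on all of $G$. For large $N$ we have $F = 1$ on $W(b)$ by Proposition \ref{tube}. Hence $F \geq 2\delta$ on $G'$, and \eqref{linear} follows.

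Now for $\rho = \Phi(0, t, \eta) \in C(b)$ consider the disk
$$y(z) = \Phi(\epsilon z, t, \eta).$$
Choose $\epsilon < \delta c/3$ so small that, for all $\rho \in C(b)$, this disk lies in $G'$ and in a coordinate chart. By \eqref{flow} we can also assume that $\epsilon \leq |\Delta(y(z))|^{1/2} \leq 3\epsilon$ for $|z| = 1$. Take $N$ large enough for \eqref{linear}. If $|s| \leq N$ and $|z| = 1$ then
$$\left|\Re\left(s\sqrt{\Delta(y(z))}\right)\right| \leq 3\epsilon N < \delta cN \leq R_N(y(z)),$$
so $\phi_s(y(z)) \in \Omega_N$. Lemma \ref{fill} gives $\phi_s(\rho) \in \Omega_N$. \qed{overtake}

Our main result follows quickly.

\begin{theorem}
\label{main}
Every compact subset of $X$ is contained in the hull of a compact subset of $QF$. In particular no proper subset of $X$ that contains $QF$ is polynomially convex.
\end{theorem}

{\bf Proof.} Given a compact set $E$, take $N$ so large that $E \subset \widehat{K}_N$ and Proposition \ref{overtake} holds for every $b \in \cB$. Let $K = K_N - \Omega_N$. This set is compact, and it lies in $QF$ by Lemma \ref{boundary} and Proposition \ref{overtake}.

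Let $P$ be a non-constant polynomial. The maximum of $|P|$ on $\widehat{K}_N$ is attained at a point of $K_N$. This point is not in $\Omega_N$, since $|P|$ has no local maximum on the connected manifold $\Xr$. So it is in $K$. Therefore $\widehat{K} = \widehat{K}_N \supset E$. \qed{main}

\begin{cor}
\label{runge}
A sequence of polynomials that converges locally uniformly on $QF$ converges locally uniformly on $X$. No non-constant bounded holomorphic function on $QF$ is such a limit, and neither is the complex length of any essential, non-peripheral closed curve.
\end{cor}

{\bf Proof.} By Theorem \ref{main} the sequence is uniformly Cauchy on each compact subset of $X$, and its limit $f$ satisfies $\sup_X |f| = \sup_{QF} |f|$. A bounded holomorphic function on an irreducible affine variety is constant. A complex length $\lambda$ is non-constant and has positive real part on $QF$. If it were a limit of polynomials then the bounded function $e^{-\lambda}$ would be as well. \qed{runge}

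\begin{cor}
\label{average}
For every $\rho \in X$ there is a probability measure $\nu$ with compact support in $QF$ such that $P(\rho) = \int P \, d\nu$ for all polynomials $P$. In particular
$$\tr\rho(\gamma) = \int \tr\rho'(\gamma) \, d\nu(\rho') \quad \mbox{for all } \gamma \in \pi_1(S).$$
\end{cor}

{\bf Proof.} Choose a compact $K \subset QF$ with $\rho \in \widehat{K}$. By the Hahn-Banach theorem evaluation at $\rho$ extends to a functional of norm one on the continuous functions on $K$. It sends $1$ to $1$, so it is a probability measure. \qed{average}

We end this section with two results showing that $QF$ does keep some weaker kinds of convexity. The first explains why our disks had to pass through a cusp.

\begin{prop}
\label{nocurves}
Let $\Sigma$ be a compact, connected Riemann surface with non-empty boundary. If $f : \Sigma \longrightarrow X$ is continuous, holomorphic in the interior, and $f(\del\Sigma) \subset QF$, then $f(\Sigma) \subset QF$.
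\end{prop}

{\bf Proof.} Let $\gamma$ be non-trivial and non-peripheral and let $a \in [0,4]$. The function $\tr^2\gamma - a$ has no zeros on the contractible space $QF$, so it has a logarithm there. By the argument principle it has no zeros on $f(\Sigma)$. Thus $\gamma$ is loxodromic at every point of $f(\Sigma)$. Every non-trivial normal subgroup of $\pi_1(S)$ contains such a $\gamma$, so the representations are faithful, irreducible and type-preserving. Irreducible characters lift locally to holomorphic families of representations. By Theorem \ref{families} and connectedness $f(\Sigma) \subset QF$. \qed{nocurves}

\begin{prop}
\label{rational}
Every holomorphic function on $QF$ is a locally uniform limit of rational functions whose denominators are products of functions $\Delta_\gamma = \tr^2\gamma - 4$, with $\gamma$ non-trivial and non-peripheral.
\end{prop}

{\bf Proof.} Let $K \subset QF$ be compact. For each $\rho \in \del QF$ there is a $\gamma$ with $|\Delta_\gamma(\rho)| < \min_K |\Delta_\gamma|$. This is clear if $\rho$ has an accidental parabolic. If not then $\rho$ is geometrically infinite, and by the work of Thurston and Bonahon (\cite{Bonahon}) infinitely many simple closed curves have bounded length for $\rho$. The lengths of these curves tend to infinity uniformly on $K$.

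Finitely many elements $\gamma$ suffice for all $\rho$ in the compact set $\del QF \cap \widehat{K}$. Let $X'$ be the affine variety obtained by removing the zero sets of these $\Delta_\gamma$ from $X$. The hull of $K$ with respect to the regular functions on $X'$ is disjoint from $\del QF$. So a holomorphic function on $QF$, extended by zero outside $\overline{QF}$, is holomorphic near this hull. By the Oka-Weil theorem it is a uniform limit on $K$ of regular functions on $X'$. \qed{rational}

\section{Other deformation spaces}
A regular map between affine varieties takes hulls into hulls, so Theorem \ref{main} has consequences for other target groups. It holds as stated in the irreducible component of the $PSL_2\cx$-character variety that contains quasifuchsian space, since this component is the image of $X$ under a finite map. If $S$ is closed then composing a quasifuchsian representation with the irreducible representation of $SL_2\cx$ in $SL_d\cx$ gives a Borel Anosov representation (\cite{GW}). So for every $d \geq 2$ the trivial character is in the hull of a compact set of Borel Anosov characters, and the set of these characters is not polynomially convex.

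For a general hyperbolizable $3$-manifold both wrapping and twisting are available along a primitive essential annulus. The twist flows will no longer span the tangent space, so the hull may be smaller than the character variety. We still expect the following.

\begin{conj}
Let $M$ be a compact, hyperbolizable $3$-manifold that contains a primitive essential annulus. Then no component of the space of convex cocompact characters of $\pi_1(M)$ is polynomially convex.
\end{conj}

Our construction says nothing when there are no essential annuli. In that case the results for the Bers slice suggest the opposite answer.

\begin{conj}
If $M$ is acylindrical then the set of discrete, faithful characters of $\pi_1(M)$ is polynomially convex.
\end{conj}

\end{document}
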